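\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cD{{\mathcal D}}
\def\e{\epsilon}
\def\z{\zeta}
\def\disc{\triangle}
\def\cdisc{\overline\triangle}
\def\bdisc{b\triangle}

\begin{document}

\title{\bf A short construction of proper discs avoiding complete pluripolar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\section{Introduction and the results}

We write $\disc=\{\z\in\C;\,|\z|<1\}$ and $\bdisc$ for the unit circle. The {\it complete pluripolar} subsets of a complex manifold $X$ are the sets $\{u=-\infty\}$ with $u$ plurisubharmonic on $X$.

This note gives a short and direct proof of a theorem of B.~Drinovec Drnov\v sek \cite{Dr1}.

\begin{theorem}\label{thm1}
Suppose that $Y$ is a closed complete pluripolar subset of a Stein manifold $X$ with $\dim X\ge2$. For every $p\in X\setminus Y$ and $\xi\in T_pX$, some proper holomorphic map $f\colon\disc\to X$ omits $Y$ and satisfies $f(0)=p$ and $f'(0)=\lambda\xi$ with $\lambda>0$.
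\end{theorem}

For $Y=\emptyset$ this is due to J.~Globevnik \cite{Glo}, after his work with F.~Forstneri\v c on pseudoconvex domains \cite{FG1}. In $\C^2$, H.~Alexander \cite{Ale} found proper discs missing a closed polar family of parallel lines, and Forstneri\v c and Globevnik \cite{FG2} found proper discs missing the two axes. S.~Borell, F.~Kutzschebauch and E.~F.~Wold \cite{BKW} later obtained embedded discs in $\C^2\setminus Y$ that are proper in $\C^2$.

As far as I know, the proof in \cite{Dr1} has remained the only one in full generality. It takes two results as given. One is a variant of a lemma of Chirka on holomorphic convexity. The other is the theorem from \cite{FG1,Glo,FG2} that lifts the boundary of a disc to any level of a strongly plurisubharmonic exhaustion function. The proofs of this lifting theorem, including the later ones in \cite{Dr2,DF1}, solve approximate Riemann--Hilbert problems for families of small discs and need a separate construction at the critical points of a Morse function. In \cite{Dr1} each lifted disc is then cut down to a smaller domain, and the Carath\'eodory kernel theorem is used to get approximation on $\disc$.

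None of these tools is needed below. We use only that $X$ embeds in some $\C^N$ as a holomorphic retract of a neighborhood, which is trivial for $X=\C^2$. The argument also gives the approximation theorem of \cite{Dr1}.

\begin{theorem}\label{thm2}
Let $X$ and $Y$ be as above, and let $d$ be a metric defining the topology of $X$. Suppose that $f\colon\disc\to X$ is holomorphic and that $f^{-1}(Y)$ lies in an open set $V\Subset\disc$. Then for each $\e>0$ one can find a proper holomorphic map $g\colon\disc\to X$ with
\begin{enumerate}
\item[(i)] $g^{-1}(Y)\subset V$,
\item[(ii)] $d(g,f)<\e$ on $V$,
\item[(iii)] $g(0)=f(0)$ and $g'(0)=\lambda f'(0)$, where $\lambda>0$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm1} follows by taking $V=\emptyset$ and a small disc $f$ in $X\setminus Y$ through $p$ in the direction $\xi$.

The main step is Lemma \ref{push}. To move the boundary of a disc along an arc $I\subset\bdisc$, we add to it the term $h(\pm w^k)$. Here $h$ is one fixed small disc, and $w$ maps $\disc$ conformally onto a half-disc, with $I$ going to the semicircle. Since $w^k$ is real on $\bdisc\setminus I$, at each end of $I$ the new boundary travels from the center of the small disc to its rim along one of two opposite radii, and we can choose which. A convex function does not drop below its central value on both radii. This holds at critical and regular points alike, so we never have to distinguish between them.

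I have not seen this device elsewhere, but the other ingredients have precedents. Adding rapidly winding small discs chosen by means of the Levi polynomial comes from \cite{FG1}, and doing so in an ambient $\C^N$ comes from \cite{Glo}. Lemma \ref{deform} uses Grauert's bumps, which were applied to discs in \cite{Dr2,DF1}. Compactly supported deformations of noncritical level sets appear in \cite[Section 2]{DF2}. Lemma \ref{smooth} adapts a standard regularization \cite[Chapter III, \S2]{Dem}. The idea of working with one function that is negative on both a sublevel set and a compact part of $Y$ is from \cite{Dr1}.

\section{Proof of Theorem \ref{thm2}}

We may assume that $X$ is connected. By the embedding theorem \cite[Theorem 5.3.9]{Hor} we regard $X$ as a closed complex submanifold of $\C^N$. By the theorem of Docquier and Grauert \cite{DG} there are a connected open set $W\subset\C^N$ containing $X$ and a holomorphic map $\pi\colon W\to X$ that is the identity on $X$. The function $\rho(z)=1+|z|^2$ is a strongly plurisubharmonic exhaustion of $X$.

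From now on a {\it disc} is a continuous map $\cdisc\to X$ that is holomorphic on $\disc$. Put $A_r=\{r\le|\z|\le1\}$. For the first three lemmas we fix a disc $f$, numbers $0<r<1$ and $\e>0$, and an open set $O\subset X$ containing $f(A_r)$. Let $\cD=\cD(f,r,\e,O)$ be the set of discs $g$ with
\[
g(A_r)\subset O,\quad |g-f|<\e\ \text{on } r\cdisc,\quad g(0)=f(0),\quad g'(0)=f'(0).
\]
Thus $f\in\cD$. We call a function $\tau\colon X\to\R$ {\it attainable} if $\tau\circ g>0$ on $\bdisc$ for some $g\in\cD$.

A {\it patch} $(U,h)$ consists of an open set $U\Subset X$ and a holomorphic map $h$ from a neighborhood of $\cdisc$ to $\C^N$ such that $h(0)=0$ and $\overline U+h(\cdisc)\subset\pi^{-1}(O)$. For $x\in\overline U$ it gives the disc
\[
\varphi_x(t)=\pi(x+h(t)),
\]
which lies in $O$ and has center $x$.

\begin{lemma}\label{push}
Let $(U,h)$ be a patch, and let $\tau_0,\tau_1$ be continuous functions on $X$ that agree outside $U$. Suppose that for each $x\in U$
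\begin{enumerate}
\item[(a)] $\tau_1\circ\varphi_x$ is convex on the segment $[-1,1]$,
\item[(b)] $\tau_1\circ\varphi_x>\tau_0(x)$ on $\bdisc$.
\end{enumerate}
If $\tau_0$ is attainable, then so is $\tau_1$.
\end{lemma}

\begin{proof}
Take $g\in\cD$ with $\tau_0\circ g>0$ on $\bdisc$. The compact set
\[
E=\{\z\in\bdisc;\ \tau_1(g(\z))\le0\}
\]
lies in $g^{-1}(U)$. Suppose first that $E\ne\bdisc$. Then there are pairwise disjoint closed arcs $I_1,\dots,I_m\subset\bdisc\cap g^{-1}(U)$ whose interiors cover $E$. If $\alpha$ is an endpoint of one of them, then $\alpha\notin E$, so the convex function $\tau_1\circ\varphi_{g(\alpha)}$ on $[-1,1]$ is positive at $0$. It is therefore positive on at least one of the segments $[-1,0]$ and $[0,1]$. Call such a segment $J_\alpha$.

Fix $j$. Let $w$ be a homeomorphism of $\cdisc$ onto $\{t\in\cdisc;\ \operatorname{Im}t\ge0\}$, holomorphic on $\disc$, that takes $I_j$ onto the semicircle. (It is composed of two M\"obius maps and a square root.) On $\bdisc\setminus I_j$ the function $w$ is real, positive near one endpoint of $I_j$ and negative near the other. The four sequences $\pm w^{2k}$, $\pm w^{2k+1}$ thus realize all four pairs of signs at the two ends. Hence one of them, which we denote by $t_{j,k}\colon\cdisc\to\cdisc$, has these properties:
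\begin{enumerate}
\item[(1)] $t_{j,k}\to0$ as $k\to\infty$, uniformly on compact subsets of $\cdisc\setminus I_j$,
\item[(2)] $|t_{j,k}|=1$ on $I_j$,
\item[(3)] if $\alpha$ is an endpoint of $I_j$, then $t_{j,k}(\z)\in J_\alpha$ for all $\z\in\bdisc\setminus I_j$ in a neighborhood of $\alpha$ that does not depend on $k$.
\end{enumerate}
If $E=\bdisc$, take instead $m=1$, $I_1=\bdisc$ and $t_{1,k}(\z)=\z^k$. Then (1) and (2) hold and there are no endpoints.

Define $G_k\colon\cdisc\to\C^N$ by
\[
G_k=g+\sum_{j=1}^m h\circ t_{j,k}-P_k,
\]
where $P_k$ is the first order Taylor polynomial of $\sum_jh\circ t_{j,k}$ at $0$. By (1) and the Cauchy estimates, $P_k\to0$ uniformly on $\cdisc$ and $G_k\to g$ uniformly on $r\cdisc$. Also $G_k(0)=g(0)$ and $G_k'(0)=g'(0)$. It suffices to show that for large $k$
\[
G_k(A_r)\subset\pi^{-1}(O)\quad\text{and}\quad G_k(\bdisc)\subset\pi^{-1}(\{\tau_1>0\}),
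\]
since then for large $k$ the disc $\pi\circ G_k$ belongs to $\cD$ and shows that $\tau_1$ is attainable.

Suppose that one of the two inclusions fails for infinitely many $k$, at points $\z_k$. Passing to a subsequence, we have $\z_k\to\z\in A_r$.

If $\z$ lies in no $I_j$, then $G_k(\z_k)\to g(\z)\in O$ by (1). If moreover the $\z_k$ lie on $\bdisc$, then $\z\in\bdisc\setminus E$, so $\tau_1(g(\z))>0$.

If $\z\in I_j$, put $x=g(\z)\in U$. We may assume that $t_{j,k}(\z_k)\to t\in\cdisc$. By (1) for the other arcs, $G_k(\z_k)\to x+h(t)\in\pi^{-1}(O)$. Suppose moreover that the $\z_k$ lie on $\bdisc$. If infinitely many of them lie in $I_j$, then $|t|=1$ by (2), and (b) gives $\tau_1(\varphi_x(t))>\tau_0(x)>0$. Otherwise $\z$ is an endpoint of $I_j$ and $t\in J_\z$ by (3), so again $\tau_1(\varphi_x(t))>0$.

In every case $G_k(\z_k)$ converges to a point of the open subset of $\C^N$ that it was assumed to miss. This is a contradiction.
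\end{proof}

The next lemma is the only place where we use that $\dim X\ge2$.

\begin{lemma}\label{patch}
If $\sigma$ is smooth on $X$ and strongly plurisubharmonic near a point $q\in O$, then there is a patch $(U,h)$ with $q\in U$ such that for all $x\in\overline U$
\begin{equation}\tag{$*$}\label{strict}
\frac{d^2}{dt^2}\,\sigma(\varphi_x(t))>0\ \text{ on }[-1,1],\qquad
\sigma\circ\varphi_x>\sigma(x)\ \text{ on }\bdisc.
\end{equation}
\end{lemma}

\begin{proof}
In holomorphic coordinates on $X$ centered at $q$ we have
\[
\sigma(z)=\sigma(q)+\operatorname{Re}\bigl(\ell(z)+P(z)\bigr)+L(z)+o(|z|^2),
\]
where $\ell$ is complex linear, $P$ is a complex quadratic form and $L$ is a positive definite Hermitian form. There are vectors $e\ne0$ and $e'$ with
\[
\ell(e)=0,\qquad \ell(e')+P(e)=0.
\]
Indeed, if $\ell\ne0$, take any $e\neq 0$ in $\ker\ell$ and solve for $e'$. If $\ell=0$, take a nontrivial zero $e$ of $P$ and $e'=0$.

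The curve $\gamma$ in $X$ with coordinates $te+t^2e'$ satisfies
\[
\sigma(\gamma(t))=\sigma(q)+L(e)|t|^2+o(|t|^2).
\]
Put $h(t)=\gamma(\delta t)-q\in\C^N$, so that $\varphi_q(t)=\gamma(\delta t)$. If $\delta>0$ is small, then $q+h(\cdisc)\subset O$ and, since $\sigma\circ\gamma$ is smooth, \eqref{strict} holds for $x=q$. By compactness, any sufficiently small neighborhood $U$ of $q$ will do.
\end{proof}

\begin{lemma}\label{deform}
Let $\sigma$ and $\psi\ge0$ be smooth functions on $X$, with $\psi=0$ outside a compact set $S$. Suppose that $Q=S\cap\{\sigma\ge0\}$ lies in $O$, and that $\sigma$ and $\sigma-\psi$ are strongly plurisubharmonic near $Q$. If $\sigma$ is attainable, then so is $\sigma-\psi$.
\end{lemma}

\begin{proof}
The functions $\sigma_s=\sigma-s\psi$, $0\le s\le1$, are strongly plurisubharmonic near $Q$. Fix $s$. By Lemma \ref{patch} there are patches $(U_j,h_j)$, $1\le j\le m$, that satisfy \eqref{strict} for $\sigma_s$ and such that the $U_j$ cover $Q$. Choose smooth functions $\chi_j\ge0$ with compact support in $U_j$ whose sum is $1$ on $Q$. For $0\le s'\le s''\le1$ put
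\[
\tau_j=\sigma_{s'}-(s''-s')(\chi_1+\dots+\chi_j)\psi\qquad(0\le j\le m).
\]
Then $\tau_0=\sigma_{s'}$, and $\tau_{j-1}=\tau_j$ outside $U_j$. Further, $\tau_m=\sigma_{s''}$ on $Q$ and outside $S$, while $\tau_m\le\sigma<0$ on $S\setminus Q$. Hence $\sigma_{s''}>0$ wherever $\tau_m>0$.

As $s',s''\to s$, each $\tau_j$ tends to $\sigma_s$ in the $\mathcal C^2$ topology. The inequalities \eqref{strict} are strict and hold on compact sets. So, for all $s'\le s''$ in some neighborhood of $s$ and for every $j$, Lemma \ref{push} applies to $(U_j,h_j)$ and the pair $\tau_{j-1},\tau_j$. For such $s'$ and $s''$, if $\sigma_{s'}$ is attainable, then so are $\tau_1,\dots,\tau_m$ and $\sigma_{s''}$.

These neighborhoods cover $[0,1]$. Any two consecutive points of a sufficiently fine partition of $[0,1]$ lie in one of them, so we get from $\sigma_0$ to $\sigma_1$ in finitely many steps.
\end{proof}

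Pluripolarity enters only through the following lemma.

\begin{lemma}\label{smooth}
Let $S\subset X$ and $\Gamma\subset S\setminus Y$ be nonempty compact sets, and let $\eta>0$. There is a smooth function $v$ on $X$, plurisubharmonic near $S$, such that
\[
v<0\ \text{ on }S,\qquad v<-1\ \text{ on }S\cap Y,\qquad v>-\eta\ \text{ on }\Gamma.
\]
\end{lemma}

\begin{proof}
Write $Y=\{u=-\infty\}$ with $u$ plurisubharmonic on $X$ and, after subtracting a constant, negative on $S$. Convolving $u\circ\pi$ with radial kernels gives smooth plurisubharmonic functions $u_k$ that decrease to $u$ on a fixed neighborhood of $S$ in $X$.

Given $x\in\Gamma$, choose $c>0$ with $cu(x)>-\eta/2$. Since $S$ and $S\cap Y$ are compact, $cu_k$ satisfies the first two inequalities when $k$ is large. It also exceeds $-\eta/2$ at $x$, and hence near $x$. As $\Gamma$ is compact, there are finitely many such functions $v_1,\dots,v_m$ with $\max_i v_i>-\eta/2$ on $\Gamma$. For $M>0$ the function
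\[
v=\frac1M\log\Bigl(\frac1m\sum_{i=1}^m e^{Mv_i}\Bigr)
\]
is smooth and plurisubharmonic, and $\max_iv_i-\frac{\log m}{M}\le v\le\max_iv_i$. Take $M$ large and multiply $v$ by a cutoff function equal to $1$ near $S$.
\end{proof}

We can now push the boundary of a disc arbitrarily far without meeting $Y$.

\begin{lemma}\label{lift}
Let $a\in\R$ and $O=\{\rho>a\}\setminus Y$. Let $f$ be a disc with $f(A_r)\subset O$, where $0<r<1$. For all $\e>0$ and $b\in\R$ there is $g\in\cD(f,r,\e,O)$ with $\rho\circ g>b$ on $\bdisc$.
\end{lemma}

\begin{proof}
Increasing $b$, we may assume that $b>a$ and that $\Gamma=f(\bdisc)$ lies in $S=\{\rho\le b+1\}$. Choose a smooth convex function $\theta\colon\R\to\R$ with
\[
\theta'>0,\qquad\theta(a)=0,\qquad\theta(t)=t-b\ \text{ for }t\ge b+1.
\]
(Round off the corner of $\max\{c(t-a),\,t-b\}$ for a small $c>0$.) Take $v$ from Lemma \ref{smooth} with $\eta=\min_\Gamma\theta\circ\rho>0$, and put
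\[
\sigma=v+\theta\circ\rho,\qquad\psi=\theta\circ\rho-(\rho-b).
\]
Then $\psi=0$ outside $S$, and $\psi\ge0$ because $\theta$ is convex. Both $\sigma$ and $\sigma-\psi=v+\rho-b$ are strongly plurisubharmonic near $S$. We have $\sigma<0$ on $\{\rho\le a\}$, and also on $S\cap Y$ because $\theta\circ\rho\le1$ on $S$. Thus $S\cap\{\sigma\ge0\}\subset O$. Finally $\sigma>0$ on $\Gamma$, so $\sigma$ is attainable.

By Lemma \ref{deform} there is $g\in\cD$ such that $v+\rho-b>0$ on $g(\bdisc)$. Since $v<0$ on $\{\rho\le b\}$, this forces $\rho>b$ on $g(\bdisc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The set $f^{-1}(Y)$ is a compact subset of $V$. So for $\lambda<1$ close to $1$ the disc $f_0(\z)=f(\lambda\z)$ satisfies $f_0^{-1}(Y)\subset V$ and $d(f_0,f)<\e$ on $\overline V$. Choose $0<r_0<1$ with $\overline V\subset r_0\disc$. We construct discs $f_n$, radii $r_n$ increasing to $1$, and numbers $\e_n>0$ with $\e_{n+1}\le\e_n/2$, such that
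\begin{enumerate}
\item[(I)] $f_n^{-1}(Y)\subset V$, and $\rho\circ f_n>n$ on $A_{r_n}$,
\item[(II)] $f_n\in\cD(f_{n-1},r_{n-1},\e_{n-1},\{\rho>n-1\}\setminus Y)$ if $n\ge1$,
\item[(III)] every map $F\colon r_n\cdisc\to X$ with $|F-f_n|\le2\e_n$ satisfies $F^{-1}(Y)\subset V$; in addition, $d(F,f)<\e$ on $V$ if $n=0$, and $\rho\circ F>n-1$ on $\{r_{n-1}\le|\z|\le r_n\}$ if $n\ge1$.
\end{enumerate}

Condition (I) holds for $n=0$ since $\rho\ge1$. Suppose that $f_n$ and $r_n$ satisfy (I) and (II). The compact set $f_n(r_n\cdisc\setminus V)$ misses the closed set $Y$, and $f_n$ itself satisfies the relevant strict inequality of (III) on a compact set. Hence (III) holds once $\e_n$ is small enough. Lemma \ref{lift} with $a=n$ and $b=n+1$ gives a disc $f_{n+1}$ that satisfies (II) and has $\rho\circ f_{n+1}>n+1$ on $\bdisc$. This disc omits $Y$ on $A_{r_n}$ by (II), and on $r_n\cdisc\setminus V$ by (III). So (I) holds for $n+1$ if $r_{n+1}\in(\frac{1+r_n}2,1)$ is close enough to $1$, and the induction continues.

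By (II) the sequence $f_n$ converges locally uniformly on $\disc$ to a holomorphic map $g\colon\disc\to X$ with $g(0)=f(0)$, $g'(0)=\lambda f'(0)$, and $|g-f_n|\le2\e_n$ on $r_n\cdisc$ for every $n$. Now (III) gives (i) and (ii). It also gives $\rho(g(\z))>n-1$ for $r_{n-1}\le|\z|\le r_n$, so $g$ is proper.
\end{proof}

\end{document}
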